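# Exact Conditions for Trace Metrics via Functor Lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldan, Bonchi, Kerstan and König obtain coalgebraic trace metrics by lifting a monad $T$ and a distributive law to pseudometric spaces. Their theorem assumes an inequality between evaluation functions and compositionality of the Wasserstein lifting. We replace these sufficient conditions by exact ones. The inequality is always necessary. It suffices for all laws over $T$ if and only if the evaluation function of $T$ has two elementary properties, strictness and continuity. If $T$ is only continuous, a law lifts exactly when it is nonexpansive on disjoint unions of two-point spaces. We also characterize compositionality for every pair of functors, and determine all liftable laws over the finite powerset and distribution monads. Finally, we prove that no criterion which inspects a fixed set of components of the law is both necessary and sufficient in general.

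## 1 Introduction

A trace metric measures how far apart two states are when the branching of a system is hidden from the observer. In the coalgebraic approach, a system is a map $X\to FTX$, where the functor $F$ describes what is observed and the monad $T$ describes the branching. A distributive law $\lambda\colon TF\Rightarrow FT$ turns it into a deterministic system on $TX$ [10, 11].

Baldan, Bonchi, Kerstan and König [2, 3] carry this construction to pseudometric spaces. Evaluation functions for $T$ and $F$ determine Wasserstein liftings $\overline T$ and $\overline F$, and the central step is to show that $\lambda$ *lifts*, i.e. that it is nonexpansive from $\overline T\,\overline F$ to $\overline F\,\overline T$. They prove this from the inequality
$$ev_F\circ Fev_T\circ\lambda_{[0,\top]}\le ev_T\circ Tev_F$$
together with *compositionality*, $\overline T\,\overline F=\overline{TF}$. Their general criterion for compositionality is that $F$ always has optimal couplings, which already fails for the functor of deterministic automata.

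Later work gives further sufficient conditions. Bonchi, König and Petrişan [4] treat canonical evaluation functions, and otherwise assume a condition on direct images which ensures compositionality. D'Angelo et al. [6] treat Kantorovich liftings of polynomial functors with finite coproducts. These results do not say which hypotheses are needed, or what happens when compositionality fails.

We answer these questions for the Wasserstein lifting. Compositionality can fail because a coupling does not exist, or because no coupling is optimal. We isolate two properties of $ev_T$, *strictness* and *continuity*, which remove these two obstacles. Our main result (Theorem 15) says that the inequality suffices for all laws over $T$ if and only if $T$ has both properties. If either is missing, there is even a coalgebra whose trace distance is incompatible with the operations of the monad.

Strictness fails for probability distributions when distances are bounded. We therefore also give an exact test for individual laws which needs only continuity (Theorem 12), and show that it is valid for all laws over $T$ only if $T$ is continuous. This test uses a proper class of very simple spaces. One would prefer a condition on the single component $\lambda_{[0,\top]}$, but none exists: for every cardinal $\kappa$ we construct two laws which agree on all sets of size at most $\kappa$, and of which exactly one lifts (Theorem 18).

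Section 2 recalls the Wasserstein lifting. Section 3 characterizes compositionality, and Section 4 treats natural transformations and monads. Section 5 contains the results on distributive laws and trace metrics, and Section 6 discusses related work and open cases. All proofs are in Appendix P.

## 2 Preliminaries

Fix $\top\in(0,\infty]$. Pseudometrics take values in $[0,\top]$, and $\inf\emptyset=\top$. The Euclidean distance is $d_e$, with $d_e(\infty,\infty)=0$. The *discrete* metric $\delta$ gives distinct points distance $\top$. Pseudometric spaces and nonexpansive maps form the category $\mathbf{PMet}$.

Every functor on $\mathbf{Set}$ in this paper preserves weak pullbacks. It then preserves injections, so we regard $FA$ as a subset of $FX$ when $A\subseteq X$. The *shape* of $t\in FX$ is its image in $F1$.

**Definition 1 (Well-Behaved Evaluation Function [1]).** Given $ev_F\colon F[0,\top]\to[0,\top]$, put $\widetilde Ff=ev_F\circ Ff$ for $f\colon X\to[0,\top]$. The function $ev_F$ is *well-behaved* if:

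- **W1.** $f\le g$ implies $\widetilde Ff\le\widetilde Fg$.
- **W2.** $d_e(\widetilde F\pi_1(t),\widetilde F\pi_2(t))\le\widetilde Fd_e(t)$ for all $t\in F([0,\top]^2)$.
- **W3.** $ev_F^{-1}[\{0\}]=F\{0\}$.

From now on every functor comes with a well-behaved evaluation function. The identity functor carries the identity unless stated otherwise, and $FG$ carries $ev_{FG}=ev_F\circ Fev_G$. These are the standing assumptions for Wasserstein liftings in [2].

**Definition 2 (Wasserstein Lifting [1]).** Let $(X,d)$ be a pseudometric space. A *coupling* of $t_1,t_2\in FX$ is an element $w\in F(X\times X)$ with $F\pi_i(w)=t_i$. Its *cost* is $\widetilde Fd(w)$. The infimum of these costs is $d^F(t_1,t_2)$, and a coupling attaining it is *optimal*. We put $\overline F(X,d)=(FX,d^F)$.

We use the following published results.

**Proposition 3 ([1], [2, Sections 3 and 4]).**

1. $\overline F$ is a functor on $\mathbf{PMet}$, acting as $F$ on maps.
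2. $ev_{FG}$ is well-behaved and $(d^G)^F\le d^{FG}$. Equality holds on every space $(X,d)$ for which any two elements of $GX$ have an optimal coupling.
3. If $\theta\colon F\Rightarrow H$ satisfies $ev_H\circ\theta_{[0,\top]}\le ev_F$, then each $\theta_X\colon(FX,d^F)\to(HX,d^H)$ is nonexpansive.

## 3 Exact Compositionality for the Wasserstein Lifting

We begin with the two properties of the outer functor on which the paper rests.

**Definition 4 (Strictness & Continuity).** The functor $F$ is *strict* if $ev_F(t)<\top$ implies $t\in F[0,\top)$. It is *continuous* if, for every $s\in F1$ and $\varepsilon>0$, some $e\in F(0,\top]$ of shape $s$ has $ev_F(e)\le\varepsilon$.

Strictness says that $\overline F$ preserves discrete spaces (Lemma P.2). Continuity holds, for instance, if $\widetilde F$ applied to the constant function $\varepsilon$ tends to $0$ pointwise as $\varepsilon\to0$.

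**Example 5.** The powerset functor $\mathcal P$ and its finite variant $\mathcal P_{\mathrm{fin}}$, evaluated by suprema, are strict and continuous. The functor $\mathcal D$ of finitely supported distributions, evaluated by expectation, is continuous, and it is strict exactly when $\top=\infty$. The identity functor with $ev(0)=0$ and $ev(r)=\top$ for $r>0$ is strict but not continuous.

For a particular inner functor $G$, we need continuity only at those infima which $G$ fails to attain.

**Definition 6 (Cost Intervals & Approximation).** For a space $(X,d)$ and $u,v\in GX$, the *cost interval* is
$$I(u,v)=\{\top\}\cup\{r\in[0,\top]\mid u,v\text{ have a coupling of cost at most }r\}.$$
Its infimum is $d^G(u,v)$. Let $\mathcal I_G$ be the set of all intervals arising in this way, and let $\mathcal R_G=\{(I,r)\mid r\in I\in\mathcal I_G\}$. We say that $F$ *approximates* $G$ if, for every $t\in F\mathcal I_G$ and $\varepsilon>0$, there is $b\in F\mathcal R_G$ with
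$$F\pi_1(b)=t\qquad\text{and}\qquad\widetilde F\pi_2(b)\le\widetilde F(\inf)(t)+\varepsilon .$$

**Example 7 (Pointed Distributions).** Let $\mathcal D_*X=\{(x,P)\mid P\in\mathcal DX,\ P(x)>0\}$, with $ev(r_0,P)=\sum_rP(r)\min(r,1)$. This functor preserves weak pullbacks, and its evaluation function is well-behaved. If $d(x,y)>0$ and $U$ is uniform on $\{x,y\}$, then $(x,U)$ and $(y,U)$ have cost interval $(0,\top]$.

**Proposition 8 (Approximation).** If every interval in $\mathcal I_G$ has a minimum, then every $F$ approximates $G$. A functor $F$ approximates every $G$ if and only if it is continuous.

**Theorem 9 (Compositionality).** We have $\overline F\,\overline G=\overline{FG}$ if and only if both of the following hold:

- **C1.** $F$ is strict or $|G1|\le1$.
- **C2.** $F$ approximates $G$.

Thus for continuous $F$, compositionality is decided by C1 alone. The theorem also gives the weakest possible hypothesis on either functor separately.

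**Corollary 10 (One-Sided Conditions).**

1. $\overline F\,\overline G=\overline{FG}$ for all $G$ if and only if $F$ is strict and continuous.
2. $\overline F\,\overline G=\overline{FG}$ for all $F$ if and only if, over every space $(X,d)$, any two elements of $GX$ have an optimal coupling.

## 4 Exact Lifting of Natural Transformations and Monads

Consider a natural transformation $\lambda\colon FG\Rightarrow HK$. It is *nonexpansive on* $(X,d)$ if $\lambda_X\colon\overline F\,\overline G(X,d)\to\overline H\,\overline K(X,d)$ is nonexpansive. It *lifts* if this holds on every space. The *evaluation inequality* is
$$ev_{HK}\circ\lambda_{[0,\top]}\le ev_{FG}.\tag{E}$$

**Definition 11 (Matching Space).** The *matching space* $M_f$ of a function $f\colon X\to[0,\top]$ has carrier $X\times\{1,2\}$, with injections $\iota_1,\iota_2$. The points $\iota_1(x)$ and $\iota_2(x)$ have distance $f(x)$. All other pairs of distinct points have distance $\top$.

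Call $F$ *additive* if $\widetilde F(f+g)=\min(\top,\widetilde Ff+\widetilde Fg)$ whenever $f$ and $g$ have disjoint supports. Expectation has this property.

**Theorem 12 (Lifting of a Natural Transformation).**

1. If $\lambda$ lifts, then (E) holds.

Suppose now that $F$ approximates $G$, as is the case when $F$ is continuous.

2. $\lambda$ lifts if and only if it is nonexpansive on all matching spaces.
3. If $F$ is strict or $|G1|\le1$, then $\lambda$ lifts if and only if (E) holds.
4. If (E) holds and $\lambda$ is nonexpansive on all discrete spaces, then every component of $\lambda$ is $2$-Lipschitz. If moreover $F$ is additive, then $\lambda$ lifts.

By Theorem 9, the hypothesis of item 2 is weaker than compositionality. Theorem 18 will show that the constant $2$ in item 4 is optimal.

For a monad $(T,\eta,\mu)$ the relevant instances of (E) are
$$ev_T\circ\eta_{[0,\top]}\le\mathrm{id}\qquad\text{and}\qquad ev_T\circ\mu_{[0,\top]}\le ev_{TT}.\tag{M}$$
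We say that the monad *lifts* if $\eta$ and $\mu$ do.

**Corollary 13 (Lifting of a Monad).** If the monad $T$ lifts, then (M) holds. The converse holds if $T$ is strict and continuous, and also if $|T1|=1$.

The next example has missing couplings, unattained infima, and an outer evaluation function that is not canonical in the sense of [4].

**Example 14 (Distributions over Sets).** The weak distributive law $\mathcal{DP}\Rightarrow\mathcal{PD}$ of [8] sends the distribution with weights $p_i>0$ on sets $A_i$ to $\{\sum_ip_iP_i\mid P_i\in\mathcal DA_i\}$. It satisfies (E), because for $A_i\subseteq[0,\top]$ each of these distributions has expectation at most $\sum_ip_i\sup A_i$. Hence it lifts when $\top=\infty$.

It does not lift when $\top=1$. The point mass at $\{x\}$ and the uniform distribution on $\{x\}$ and $\emptyset$ have distance $1/2$. Their images are a nonempty set and the empty set, which have distance $1$.

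## 5 Trace Metrics in Eilenberg-Moore Categories

Throughout this section, $T$ is a monad that lifts.

### 5.1 Distributive Laws and Trace Distances

An *$\mathcal{EM}$-law* over $T$ is a natural transformation $\lambda\colon TF\Rightarrow FT$ such that
$$\lambda\circ\eta F=F\eta\qquad\text{and}\qquad\lambda\circ\mu F=F\mu\circ\lambda T\circ T\lambda .$$
If it lifts, it is an $\mathcal{EM}$-law on $\mathbf{PMet}$. This is what [2] needs in order to place determinized systems and the final coalgebra in $\mathcal{EM}(\overline T)$.

The determinization of $c\colon X\to FTX$ is $c^\sharp=F\mu_X\circ\lambda_{TX}\circ Tc$. As in [2, Section 5.2], its *trace distance* $d_c$ is the least pseudometric on $TX$ with
$$d_c=d_c^F\circ(c^\sharp\times c^\sharp).$$
States are compared through $\eta_X$. We call $d_c$ *compatible* if $\mu_X\colon\overline T(TX,d_c)\to(TX,d_c)$ is nonexpansive, i.e. if it is an object of $\mathcal{EM}(\overline T)$.

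**Theorem 15 (Lifting of $\mathcal{EM}$-laws).** The following are equivalent.

- (a) $T$ is strict and continuous.
- (b) $\overline T\,\overline F=\overline{TF}$ for every $F$.
- (c) An $\mathcal{EM}$-law over $T$ lifts if and only if it satisfies (E).
- (d) For every $\mathcal{EM}$-law over $T$ satisfying (E), the trace distance of every coalgebra is compatible.

Moreover, $T$ is continuous if and only if every $\mathcal{EM}$-law over $T$ that is nonexpansive on all matching spaces lifts.

### 5.2 Nondeterministic and Probabilistic Branching

For the two monads studied in [2] we obtain a complete answer, for all functors $F$ and all evaluation functions.

**Corollary 16 (Finite Powerset & Distributions).** Equip $\mathcal P_{\mathrm{fin}}$ and $\mathcal D$ with any evaluation functions for which these monads lift.

1. An $\mathcal{EM}$-law $\mathcal P_{\mathrm{fin}}F\Rightarrow F\mathcal P_{\mathrm{fin}}$ lifts if and only if (E) holds.
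2. An $\mathcal{EM}$-law $\mathcal DF\Rightarrow F\mathcal D$ lifts if and only if (E) holds and, in addition, $\mathcal D$ is strict or $|F1|\le1$.

Item 1 removes the separate compositionality proof for nondeterministic automata in [2]. Item 2 explains why probabilistic automata require a bifunctor there. With $\top=1$ and expectation, no evaluation function for the endofunctor $[0,1]\times(-)^A$ makes any law lift.

**Example 17 (Power Means).** Let $\top=1$, $1\le p,q<\infty$ and $2\le|A|<\infty$. Evaluate $\mathcal D$ by the $p$-th power mean and $F=(-)^A$ by the uniform $q$-th power mean. The monad lifts by Corollary 13. The law that takes marginals lifts exactly when $p\le q$. Indeed, for $p\le q$, (E) is Minkowski's integral inequality. Conversely, at the uniform distribution on the unit vectors, (E) reads $|A|^{-1/p}\le|A|^{-1/q}$.

### 5.3 Limits of Evaluation Inequalities

All the criteria above, except those using test spaces, look at a law only through its component at $[0,\top]$. The same is true of the criteria in [2, 4]. For general monads, no such criterion can be exact.

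**Theorem 18 (No Fixed Set of Components Suffices).** For $\top=1$ there is a continuous finitary monad $T$ which lifts and has the following properties.

1. For every cardinal $\kappa$ there are a functor $F$ and $\mathcal{EM}$-laws $\lambda,\lambda'\colon TF\Rightarrow FT$, both satisfying (E), with $\lambda_X=\lambda'_X$ whenever $|X|\le\kappa$. The law $\lambda'$ lifts, although $\overline T\,\overline F\ne\overline{TF}$, and $\lambda$ does not lift.
2. There is an $\mathcal{EM}$-law for a polynomial functor which satisfies (E), is nonexpansive on all discrete spaces, and doubles some positive distance.

## 6 Conclusion, Related and Future Work

We have determined when Wasserstein liftings compose, and over which monads the evaluation inequality decides whether a law lifts. For every continuous monad we have also given an exact test for individual laws.

Coupling-based extensions to quantale-valued relations go back to Hofmann [9]. His axioms include commutation of $\widetilde F$ with direct images, and [4] uses a condition of this kind to lift distributive laws. Definition 6 is a fragment of that condition. What we add is the reduction to strictness and continuity, the converse implications, and the results without compositionality.

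Clementino and Tholen [5] study lax extensions that are determined by an evaluation function, and the idea of reading that function off the extension underlies Theorem 12.1. For predicate liftings, the equivalence with an evaluation inequality is [4, Lemma 20, arXiv version]. That a lifted law gives compatible distances is observed in [2, 4]. A concrete failure of monad lifting, for the Lévy–Prokhorov distance, appears in [7]. Wild and Schröder [13] deal with missing couplings by relaxing the notion of coupling, whereas we keep the lifting fixed.

Our results apply to Kantorovich liftings whenever each functor involved satisfies Kantorovich–Rubinstein duality (see [1, 14]). Without duality, (E) is insufficient even for single functors, contrary to the first item of the proposition on natural transformations in the arXiv version of [2]. For example, let $\top=1$ and evaluate $X\times X$ once by $\max(r,s)$ and once by the smaller function $(r+2s)/3$. Over the discrete space $\{x,y\}$, the pairs $(x,y)$ and $(y,x)$ have Kantorovich distances $0$ and $1/3$, respectively.

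We do not have an exact test for an individual law when $T$ fails to approximate $F$. This requires both a discontinuous monad and unattained infima for $F$, and Theorem 15 shows that matching spaces need not suffice then. Multifunctors and general quantales are also left for future work.

## P Proofs

The proofs follow the order of the main text. Auxiliary statements have numbers beginning with P. We use the axiom of choice. For a shape $s\in F1$ and $x\in X$, we write $s[x]\in FX$ for the image of $s$ under the map $1\to X$ that picks $x$.

### P.1 Preliminaries

**Lemma P.1 (Basic Properties).**

- (a) If $Ff(s)=Fg(t)$, then $s$ and $t$ are the projections of an element of $F\{(x,y)\mid f(x)=g(y)\}$. In particular, two elements of $FX$ have a coupling if and only if they have the same shape.
- (b) If $Ff(t)\in FB$, then $t\in F(f^{-1}[B])$.
- (c) Let $i\colon X\to Z$ and $j\colon Y\to Z$. Every coupling of $Fi(s)$ and $Fj(t)$ equals $F(i\times j)(w)$ for some $w\in F(X\times Y)$ with projections $s$ and $t$. In particular, $\overline F$ preserves isometries.
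- (d) $\widetilde F0=0$, and $h\le f+g$ implies $\widetilde Fh\le\widetilde Ff+\widetilde Fg$.

*Proof.* Statement (a) is the elementwise form of weak pullback preservation. We refer to it as *gluing*. Statement (b) is the case where $g$ is an inclusion. For (c), glue the coupling with $s$ along $\pi_1$ and $i$, obtaining an element of $F(X\times Z)$. Then glue this with $t$ along $\pi_2$ and $j$.

In (d), which is also in [12], the first claim follows from W3. Put $h'=\max(h,f)$. Then $d_e\circ\langle h',f\rangle\le g$, so W2 and W1 give $d_e(\widetilde Fh'(t),\widetilde Ff(t))\le\widetilde Fg(t)$ for all $t$. Hence $\widetilde Fh\le\widetilde Fh'\le\widetilde Ff+\widetilde Fg$. ∎

### P.2 Exact Compositionality for the Wasserstein Lifting

**Lemma P.2 (Strictness).** If $F$ is strict, then $\overline F$ preserves discrete spaces. If $\overline F$ sends some discrete space with at least two points to a discrete space, then $F$ is strict. The space $\overline F1$ is always discrete.

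*Proof.* Let $F$ be strict. Over a discrete space, a coupling of cost below $\top$ lies in $F$ of the diagonal by Lemma P.1(b), so its projections agree.

Conversely, take points $x\ne y$ of the given space, and let $ev_F(t)<\top$. Define $\chi(\top)=y$ and $\chi(r)=x$ for $r<\top$. Since $\delta(\chi(r),x)\le r$, the image of $t$ under $r\mapsto(\chi(r),x)$ is a coupling of cost at most $ev_F(t)$. Its projections therefore agree, so $F\chi(t)\in F\{x\}$. Lemma P.1(b) gives $t\in F[0,\top)$.

The last claim holds because the two projections $1\times1\to1$ coincide. ∎

**Proof of Example 7.** Suppose $(x,P)$ and $(y,Q)$ have the same image $(z,R)$ under $f$ and $g$. On the pullback, take the point $(x,y)$ and the distribution
$$(x',y')\mapsto P(x')Q(y')/R(f(x')),$$
read as $0$ where the denominator vanishes. This pointed distribution has the required projections. Conditions W1 and W3 are immediate. W2 follows from $|\min(r,1)-\min(r',1)|\le\min(d_e(r,r'),1)$.

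The couplings of $(x,U)$ and $(y,U)$ have point $(x,y)$ and give the same mass $\varepsilon$ to $(x,y)$ and $(y,x)$. The possible masses are $\varepsilon\in(0,1/2]$, and the cost is $2\varepsilon\min(d(x,y),1)$. These costs are positive with infimum $0$. ∎

**Proof of Proposition 8.** If all intervals have minima, take $b=F\langle\mathrm{id},\inf\rangle(t)$.

Let $F$ be continuous and $t\in F\mathcal I_G$. Choose $e\in F(0,\top]$ of the same shape with $ev_F(e)\le\varepsilon$. Glue $t$ and $e$ to $k\in F(\mathcal I_G\times(0,\top])$. The map
$$(I,r)\mapsto\big(I,\min(\top,\inf I+r)\big)$$
takes values in $\mathcal R_G$, because $r>0$. By Lemma P.1(d), the image $b$ of $k$ is as required.

Conversely, suppose $F$ approximates $\mathcal D_*$, and let $s\in F1$. Apply Definition 6 to $t=s[I]$ with $I=(0,\top]$. Then $\widetilde F(\inf)(t)=0$. The element $F\pi_2(b)$ lies in $F(0,\top]$ by Lemma P.1(b), has shape $s$, and evaluates to at most $\varepsilon$. ∎

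The next lemma is used for both Theorem 9 and Theorem 12. Given $(X,d)$, let $N\subseteq GX\times GX$ be the set of pairs that have no coupling. Put
$$Z=G(X\times X)+N,\qquad q_i=[G\pi_i,\pi_i]\colon Z\to GX,\qquad\ell=[\widetilde Gd,\top]\colon Z\to[0,\top].$$

**Lemma P.3 (Refinement).** Suppose $F$ approximates $G$ and $(d^G)^F(s_1,s_2)<\top$. For every $\varepsilon>0$ there is $z\in FZ$ with
$$Fq_i(z)=s_i\quad(i=1,2)\qquad\text{and}\qquad\widetilde F\ell(z)\le(d^G)^F(s_1,s_2)+\varepsilon .$$

*Proof.* Choose an $F$-coupling $c\in F(GX\times GX)$ of $s_1,s_2$ whose cost is within $\varepsilon/2$ of the infimum. Its image $t\in F\mathcal I_G$ under $(u,v)\mapsto I(u,v)$ satisfies $\widetilde F(\inf)(t)=\widetilde Fd^G(c)$. Choose $b$ for $t$ and $\varepsilon/2$ as in Definition 6. Glue $c$ and $b$ to
$$k\in F\{(u,v,r)\mid r\in I(u,v)\}.$$
For each such triple choose $\sigma(u,v,r)\in Z$ as follows. If $(u,v)\notin N$, take a coupling of $u,v$ of cost at most $r$. Otherwise $r=\top$, and we take $(u,v)\in N$. In both cases $q_1\sigma=u$, $q_2\sigma=v$ and $\ell\sigma\le r$. So $z=F\sigma(k)$ has the required projections, and $\widetilde F\ell(z)\le\widetilde F\pi_2(b)$ by W1. ∎

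**Proof of Theorem 9.** *Sufficiency.* By Proposition 3.2 it is enough to prove $d^{FG}(s_1,s_2)\le(d^G)^F(s_1,s_2)$ when the right side is below $\top$. For small $\varepsilon$, Lemma P.3 gives $z$ with $\widetilde F\ell(z)<\top$.

If $|G1|\le1$, then $N$ is empty by Lemma P.1(a). If $F$ is strict, then $z\in F(\ell^{-1}[0,\top))$. In either case $z\in FG(X\times X)$. It is thus an $FG$-coupling of $s_1,s_2$ with cost $\widetilde F\ell(z)$. Let $\varepsilon\to0$.

*Necessity of C1.* Both $\overline G1$ and $\overline F\,\overline G1=\overline{FG}1$ are discrete. If $|G1|\ge2$, Lemma P.2 shows that $F$ is strict.

*Necessity of C2.* Let $t\in F\mathcal I_G$ and $\varepsilon>0$. If $\widetilde F(\inf)(t)=\top$, take $b=F\langle\mathrm{id},\top\rangle(t)$. Otherwise, let $\mathcal J\subseteq\mathcal I_G$ consist of the intervals of pairs that have a coupling. Then $t\in F\mathcal J$ by C1: either $\mathcal J=\mathcal I_G$, or strictness gives $t\in F\{I\mid\inf I<\top\}$.

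For each $I\in\mathcal J$ choose a space $X_I$ and elements $u_I,v_I\in GX_I$ which have a coupling and have cost interval $I$. Let $(X,d)$ be the disjoint union of the $X_I$, with distance $\top$ between summands. This defines maps $u,v\colon\mathcal J\to GX$. Using compositionality and the coupling $F\langle u,v\rangle(t)$, we get
$$d^{FG}(Fu(t),Fv(t))=(d^G)^F(Fu(t),Fv(t))\le\widetilde F(\inf)(t)<\top .$$
Hence $Fu(t)$ and $Fv(t)$ have an $FG$-coupling $k$ of cost at most $\widetilde F(\inf)(t)+\varepsilon$. Gluing $k$ with $t$ on each side gives
$$k'\in F\{(I,w,J)\mid w\text{ is a coupling of }u_I\text{ and }v_J\text{ over }X\}$$
with projections $t$, $k$, $t$.

We claim that $\widetilde Gd(w)\in I$ for each such triple. By Lemma P.1(c), $w$ comes from $G(X_I\times X_J)$. If $I=J$, it is a coupling over $X_I$ and the claim holds. If $I\ne J$, then $d$ is constantly $\top$ on $X_I\times X_J$. For any coupling $w'$ of $u_I,v_I$ over $X_I$ we then have
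$$\widetilde Gd(w)=\widetilde G\top(u_I)=\widetilde G\top(w')\ge\widetilde Gd(w'),$$
where $\top$ denotes a constant function. This proves the claim.

The image $b$ of $k'$ under $(I,w,J)\mapsto(I,\widetilde Gd(w))$ therefore lies in $F\mathcal R_G$. It projects to $t$, and $\widetilde F\pi_2(b)$ is the cost of $k$. ∎

**Proof of Corollary 10.** Item 1 follows from Theorem 9 and Proposition 8, using the constant functor $2$ to force strictness.

In item 2, sufficiency is Proposition 3.2. For necessity, fix $\beta$ with $0<2\beta<\top$. For $0\le a<\top$, let $F_a$ be the identity functor with the evaluation function that is $0$ at $0$, is $\beta$ on $(0,a]$, and is $2\beta$ on $(a,\top]$. W1 and W3 are clear. W2 holds with equality if one argument is $0$ or both are equal. For distinct positive arguments its left side is at most $\beta$ and its right side is at least $\beta$.

Since $F_a$ is not strict, C1 gives $|G1|\le1$, so couplings always exist. Since $ev_{F_a}$ jumps immediately to the right of $a$, C2 gives $(a,\top]\notin\mathcal I_G$. As $a$ was arbitrary, all infima are attained. ∎

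### P.3 Exact Lifting of Natural Transformations and Monads

Say that maps $i_1,i_2\colon X\to Y$ into a space $(Y,d)$ *realize* $f\colon X\to[0,\top]$ if $d(i_1(x),i_2(x'))\ge f(x)$ for all $x,x'$, with equality when $x=x'$. The injections of $M_f$ realize $f$.

**Lemma P.4 (Recovering the Evaluation Function).** If $i_1,i_2$ realize $f$ in $(Y,d)$, then $Fi_1,Fi_2$ realize $\widetilde Ff$ in $\overline F(Y,d)$.

*Proof.* By Lemma P.1(c), a coupling of $Fi_1(t)$ and $Fi_2(t')$ has the form $F(i_1\times i_2)(w)$ with $F\pi_1(w)=t$. By W1 its cost is at least $\widetilde F(f\circ\pi_1)(w)=\widetilde Ff(t)$. For $t=t'$, the coupling $F\langle i_1,i_2\rangle(t)$ attains this value. ∎

**Proof of Theorem 12.**

*Item 1.* Let $M$ be the matching space of $\mathrm{id}_{[0,\top]}$, and let $t\in FG[0,\top]$. By two applications of Lemma P.4, the elements $FG\iota_1(t)$ and $FG\iota_2(t)$ have distance $ev_{FG}(t)$ in $\overline F\,\overline GM$. By naturality and the same lemma, their images under $\lambda_M$ have distance $ev_{HK}(\lambda_{[0,\top]}(t))$. This gives (E).

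*Item 2.* Only sufficiency needs proof. Given $(X,d)$, let $M$ be the matching space of the function $d\colon X\times X\to[0,\top]$. The map $p\colon M\to X$ defined by $p\circ\iota_i=\pi_i$ is nonexpansive and has the section $\sigma(x)=\iota_1(x,x)$. Define $j_1,j_2\colon Z\to GM$ by
$$j_i(w)=G\iota_i(w)\ \text{ on }G(X\times X),\qquad j_i(u_1,u_2)=G\sigma(u_i)\ \text{ on }N .$$
Then $Gp\circ j_i=q_i$. For every $y\in Z$, the distance of $j_1(y)$ and $j_2(y)$ in $\overline GM$ is at most $\ell(y)$. On $N$ this is trivial, and for $w\in G(X\times X)$ it is witnessed by the coupling $G\langle\iota_1,\iota_2\rangle(w)$.

Let $(d^G)^F(s_1,s_2)<\top$, and take $z$ from Lemma P.3. The coupling $F\langle j_1,j_2\rangle(z)$ shows that $Fj_1(z)$ and $Fj_2(z)$ have distance at most $\widetilde F\ell(z)$ in $\overline F\,\overline GM$. By naturality,
$$\lambda_X(s_i)=HKp\big(\lambda_M(Fj_i(z))\big).$$
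Both $\lambda_M$ and $\overline H\,\overline Kp$ are nonexpansive, so these two elements have distance at most $\widetilde F\ell(z)$. Let $\varepsilon\to0$.

*Item 3.* If (E) holds, Proposition 3 gives
$$(d^K)^H\circ(\lambda_X\times\lambda_X)\le d^{HK}\circ(\lambda_X\times\lambda_X)\le d^{FG}.\tag{1}$$
By Theorem 9, $d^{FG}=(d^G)^F$. The converse is item 1.

*Item 4.* Again let $(d^G)^F(s_1,s_2)<\top$ and take $z$ from Lemma P.3. Write $\ell=\ell_1+\ell_2$, where $\ell_1=[\widetilde Gd,0]$ and $\ell_2=[0,\top]$. Let $m\colon Z\to GX$ equal $q_2$ on $G(X\times X)$ and $q_1$ on $N$. Put $s'=Fm(z)$.

Define $h\colon Z\to G(X\times X)$ to be the identity on the first summand, and $h(u,v)=G\langle\mathrm{id},\mathrm{id}\rangle(u)$ on $N$. Then $Fh(z)$ is an $FG$-coupling of $s_1,s'$ with cost $\widetilde F\ell_1(z)$. By (1),
$$(d^K)^H(\lambda_Xs_1,\lambda_Xs')\le\widetilde F\ell_1(z).$$
Next, $F\langle m,q_2\rangle(z)$ is an $F$-coupling of $s',s_2$, and $\delta^G\circ\langle m,q_2\rangle\le\ell_2$. Since $d\le\delta$ and $\lambda$ is nonexpansive on $(X,\delta)$,
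$$(d^K)^H(\lambda_Xs',\lambda_Xs_2)\le(\delta^K)^H(\lambda_Xs',\lambda_Xs_2)\le(\delta^G)^F(s',s_2)\le\widetilde F\ell_2(z).$$
So the distance of $\lambda_Xs_1$ and $\lambda_Xs_2$ is at most $\min(\top,\widetilde F\ell_1(z)+\widetilde F\ell_2(z))$. This is at most $2\widetilde F\ell(z)$, and it equals $\widetilde F\ell(z)$ if $F$ is additive. Let $\varepsilon\to0$. ∎

**Proof of Corollary 13.** Necessity is Theorem 12.1. Assume (M). The unit lifts by Proposition 3.3. If $|T1|=1$, the elements $\eta(\varepsilon)$ show that $T$ is continuous. In both cases Theorem 12.3 applies to $\mu$. ∎

### P.4 Trace Metrics in Eilenberg-Moore Categories

All the laws constructed below have the following form.

**Lemma P.5 (Laws from Natural Algebras).** Let $a\colon TF\Rightarrow F$ be natural, with every component an Eilenberg-Moore algebra. Then $\lambda=F\eta\circ a$ is an $\mathcal{EM}$-law, and $c^\sharp=a_{TX}\circ Tc$. If $ev_F\circ a_{[0,\top]}\le ev_{TF}$, then $\lambda$ satisfies (E).

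*Proof.* The unit axiom follows from $a\circ\eta F=\mathrm{id}$. We have $F\mu\circ\lambda T=aT$, which gives the formula for $c^\sharp$, and also
$$F\mu\circ\lambda T\circ T\lambda=aT\circ TF\eta\circ Ta=F\eta\circ a\circ Ta=\lambda\circ\mu F .$$
Finally, (M) and W1 give $ev_{FT}\circ F\eta_{[0,\top]}\le ev_F$, from which (E) follows. ∎

For any $G$, the lemma applies to $F=TG$ and $a=\mu G$. We denote the resulting law by $\lambda^G$. It satisfies (E), since naturality and (M) give
$$ev_{TG}\circ\mu_{G[0,\top]}=ev_T\circ\mu_{[0,\top]}\circ TTev_G\le ev_{TTG}.$$

We also record that $\eta(x,y)$ is the only coupling of $\eta x$ and $\eta y$. Indeed, by Lemma P.1(b) any coupling lies in $T\{(x,y)\}$, on which $T\pi_1$ is injective. Hence
$$d^T(\eta x,\eta y)=ev_T\big(\eta(d(x,y))\big).\tag{2}$$

**Lemma P.6 (Discontinuous Monads).** Suppose $T$ is not continuous. Then $\eta$ has injective components. Moreover, there are $s\in T1$ and $\beta>0$ with the following property. For every $G$, every space $(Y,d)$ and all $u,v\in GY$ with $I(u,v)=(0,\top]$,
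$$d^{TG}(\eta u,\eta v)=0\qquad\text{and}\qquad d^{TG}(s[u],s[v])\ge\beta .$$

*Proof.* If some $\eta_X$ identifies two points, then so does every map from $X$ to an algebra. All algebras, and in particular all $TY$, then have at most one element. By W3 we get $ev_T=0$, so $T$ is continuous. This proves injectivity.

Choose $s$ and $0<\beta\le\top$ such that every element of $T(0,\top]$ of shape $s$ evaluates to at least $\beta$. If $w$ is a coupling of $u,v$, then $\eta w$ is a $TG$-coupling of $\eta u,\eta v$. By (M) its cost is at most that of $w$. This gives the first claim.

Let $k$ be a $TG$-coupling of $s[u],s[v]$. By two applications of Lemma P.1(b), $k\in T\Gamma$, where $\Gamma$ is the set of couplings of $u,v$. Since $\widetilde Gd$ is positive on $\Gamma$, the element $T(\widetilde Gd)(k)$ lies in $T(0,\top]$. It has shape $s$, so $k$ has cost at least $\beta$. ∎

**Proof of Theorem 15.** Corollary 10.1 gives (a)⇔(b). Inequality (1) and Theorem 12.1 give (b)⇒(c).

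*(c)⇒(d).* Put $\Phi(d)=d^F\circ(c^\sharp\times c^\sharp)$. Consider the pseudometrics $d$ on $TX$ for which $\mu_X\colon\overline T(TX,d)\to(TX,d)$ is nonexpansive. They include $0$, and they are closed under suprema by W1.

They are also closed under $\Phi$. Indeed, $c^\sharp\colon(TX,\Phi d)\to\overline F(TX,d)$ is an isometry, and the axioms of an $\mathcal{EM}$-law give
$$c^\sharp\circ\mu_X=F\mu_X\circ\lambda_{TX}\circ Tc^\sharp .$$
The right side is nonexpansive from $\overline T(TX,\Phi d)$ to $\overline F(TX,d)$. Since $d_c$ is reached from $0$ by transfinite iteration of $\Phi$, it is compatible.

*(d) implies strictness.* Let $F$ be the constant functor $T2$, with evaluation function $0$, and apply Lemma P.5 to $a=\mu_2$. For the coalgebra $c=\eta_2\colon2\to T2$ we have $c^\sharp=\mathrm{id}$, so $d_c$ is discrete. The map $\eta_2\colon(2,\delta)\to(T2,\delta)$ is nonexpansive. By (d), so is
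$$\mathrm{id}=\mu_2\circ T\eta_2\colon\overline T(2,\delta)\to(T2,\delta).$$
Thus $\overline T(2,\delta)$ is discrete, and Lemma P.2 applies.

*(d) implies continuity.* Suppose $T$ is not continuous, and take $s,\beta$ from Lemma P.6. Let $G=\mathcal D_*+2$, with evaluation $0$ on the two constants, and use the law $\lambda^G$.

Let $X=\{0,1,x,y\}$, and let $U$ be uniform on $\{0,1\}$. Define $g\colon X\to GX$ by sending $0$ and $1$ to the two constants, $x$ to $(0,U)$, and $y$ to $(1,U)$. Put $h=G\eta_X\circ g$ and $c=\eta_{GTX}\circ h$. Then $c^\sharp=Th$ by Lemma P.5.

Since $\eta$ is injective, $c^\sharp(\eta0)$ and $c^\sharp(\eta1)$ have different $TG$-shapes. Hence $d_c(\eta0,\eta1)=\top$. By Example 7, the pair $h(x),h(y)$ has cost interval $(0,\top]$ over $(TX,d_c)$. The fixed-point equation and Lemma P.6 now give
$$d_c(\eta x,\eta y)=0\qquad\text{and}\qquad d_c(s[x],s[y])\ge\beta .$$
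So $s[\eta x]$ and $s[\eta y]$ have distance $0$ in $\overline T(TX,d_c)$, while their images $s[x]$ and $s[y]$ under $\mu_X$ have positive distance. This contradicts (d).

*The final claim.* If $T$ is continuous, use Theorem 12.2. Otherwise, let $G$ be the nonempty powerset functor, evaluated by suprema, and let $F=TG$. We show that $\lambda^G$ is nonexpansive on matching spaces but does not lift.

In a matching space $(M,d)$, each function $d(x,-)$ takes at most three values. For $u,v\in GM$, every point of either set therefore has a nearest point in the other, and its distance is at most $d^G(u,v)$. Thus
$$\{(x,y)\in u\times v\mid d(x,y)\le d^G(u,v)\}$$
is an optimal coupling. By Proposition 3.2, $\overline FM=\overline T\,\overline GM$. Since the monad lifts, both factors of $\lambda^G_M=F\eta_M\circ\mu_{GM}$ are nonexpansive.

Now let $X=\{0\}\cup\{1/n\mid n\ge1\}$, with the Euclidean distance truncated at $\top$. Put $u=X\setminus\{0\}$ and $v=X$. Every coupling of $u,v$ contains some pair $(1/n,0)$, and adding any one such pair to the diagonal of $u$ gives a coupling. So $I(u,v)=(0,\top]$.

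The unit is nonexpansive, and it keeps positive distances positive by (2), W3 and injectivity. Hence $G\eta(u)$ and $G\eta(v)$ also have cost interval $(0,\top]$ over $\overline TX$. By Lemma P.6, $s[\eta u]$ and $s[\eta v]$ have distance $0$ in $\overline T\,\overline FX$. Their images under $\lambda^G$ are $s[G\eta(u)]$ and $s[G\eta(v)]$, which have distance at least $\beta$ in $\overline F\,\overline TX$. ∎

**Proof of Corollary 16.** Both monads are continuous. For the shape of a unit this follows from (M), using $\eta(\varepsilon)$. The only other shape is the empty set, which evaluates to $0$ by W3.

*Item 1.* By Theorem 15 it is enough to show that $\mathcal P_{\mathrm{fin}}$ is strict. Otherwise some set containing $\top$ evaluates below $\top$. Split the point $\top$ into two copies and lower all values except one copy to $0$. By W1, $ev(\{0,\top\})<\top$. Over the one-point space $1$, the families $\{\emptyset\}$ and $\{\emptyset,1\}$ then have distance below $\top$. Their unions have distance $\top$, so $\mu$ does not lift, a contradiction.

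*Item 2.* By Theorem 12 it remains to show that $|F1|\le1$ if $\lambda$ lifts and $\mathcal D$ is not strict. Some distribution with positive mass at $\top$ evaluates below $\top$. Splitting off mass $1/n$ and using W1, we get for large $n$
$$ev_{\mathcal D}\big(\tfrac1n\eta(\top)+(1-\tfrac1n)\eta(0)\big)<\top .$$
Since $\mathcal D1=1$, the map $\lambda_1\colon\overline{\mathcal D}\,\overline F1\to\overline F1$ is nonexpansive into a discrete space, and $\lambda_1\circ\eta=\mathrm{id}$. For $u,v\in F1$, consecutive members of the sequence $\frac kn\eta(u)+(1-\frac kn)\eta(v)$, $0\le k\le n$, have distance below $\top$. So $\lambda_1$ is constant along it, and $u=v$. ∎

**Proof of Theorem 18.**

*The monad.* Let $TX$ be the free algebra on $X$ with one binary operation $*$ satisfying $t*t=t$. Its elements are the terms without a subterm of the form $t*t$. In particular, a product of two distinct elements is not a variable, and it has only one factorization into distinct elements.

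To see that $T$ preserves weak pullbacks, let $Tf(s)=Tg(t)$. We construct a term over the pullback by induction on the total size of $s$ and $t$.

- If $s=s_1*s_2$ with $Tf(s_1)=Tf(s_2)$, then both factors have image $Tg(t)$. Take terms $k_i$ projecting to $s_i$ and $t$. Then $k_1*k_2$ projects to $s$ and $t*t=t$.
- The case with $s$ and $t$ exchanged is symmetric.
- Otherwise, either both terms are variables with equal images, and we pair them, or both are products whose corresponding factors have equal images, and we apply induction to the factors.

Let $ev_T$ be the algebra structure on $[0,1]$ given by $r*r'=\max(r,r'/2)$. Conditions W1–W3 follow by induction on terms. For W2 we use
$$|r_1*r_2-r_1'*r_2'|\le|r_1-r_1'|*|r_2-r_2'| .$$
Since $ev_T$ is an algebra, (M) holds with equality. As $|T1|=1$, the monad is continuous and lifts, by Corollary 13 and its proof. Its unit is an isometry by (2). It is not strict, because the term $0*1$ evaluates to $1/2$.

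*A family of laws.* Let $\theta\colon H\Rightarrow H$ satisfy $ev_H\circ\theta_{[0,1]}=ev_H$. Put $F=2\times H$ and $ev_F(b,s)=ev_H(s)$. Then $d^F$ equals $1$ on pairs with different first components, and is given by $d^H$ otherwise. Define a natural idempotent operation on $FX$ by
$$(b,s)*(b',s')=\begin{cases}(b,s)&\text{if }b=b',\\(b,\theta s)&\text{if }b\ne b'.\end{cases}$$
It induces a natural algebra $a\colon TF\Rightarrow F$. We have $ev_F(p*q)=ev_F(p)\le ev_F(p)*ev_F(q)$, so induction on terms gives $ev_F\circ a_{[0,1]}\le ev_{TF}$. By Lemma P.5, $\lambda^\theta=F\eta\circ a$ is an $\mathcal{EM}$-law satisfying (E).

We claim that $\lambda^\theta$ is nonexpansive on $(X,d)$ if and only if
$$d^H(s,\theta s')\le\max\big(d^H(s,s'),\tfrac12\big)\qquad\text{for all }s,s'\in HX.\tag{3}$$
For necessity, consider the terms $(0,s)*(0,s)$ and $(0,s')*(1,s')$ in $TFX$. Their distance is at most the right side of (3). The distance of their images is the left side, because $\overline F\eta$ is an isometry.

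For sufficiency, we check that
$$d^F(p*q,p'*q')\le\max\big(d^F(p,p'),\tfrac12d^F(q,q')\big).$$
If $p,p'$ have different first components, the right side is $1$. Suppose they have the same first component. If $q,q'$ also do, then $\theta$ is applied on both sides or on neither, and $\theta$ is nonexpansive by Proposition 3.3. Otherwise $d^F(q,q')=1$ and $\theta$ is applied on exactly one side, so (3) applies. Induction on couplings, which are terms over $FX\times FX$, now shows that $a_X$ is nonexpansive. Hence so is $\lambda^\theta_X$, and the claim is proved.

*Item 1.* Let $S$ be an infinite set with $|S|>\kappa$. Let $\mathrm{Alt}(S)$ be the group of even permutations of $S$ with finite support, and put
$$HX=X^S/\mathrm{Alt}(S),\qquad ev_H[s]=\sup s .$$
If $f\circ s=g\circ t\circ\sigma$ with $\sigma\in\mathrm{Alt}(S)$, then $[\langle s,t\circ\sigma\rangle]$ projects to $[s]$ and $[t]$. So $H$ preserves weak pullbacks. The supremum is well-behaved and makes $H$ strict.

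Fix a transposition $\tau$ of $S$ and put $\theta[s]=[s\circ\tau]$. This is well defined because $\tau$ normalizes $\mathrm{Alt}(S)$. It is natural and preserves $ev_H$. Let $\lambda=\lambda^\theta$ and $\lambda'=\lambda^{\mathrm{id}}$.

If $|X|\le\kappa$, no map $s\colon S\to X$ is injective, so $s=s\circ\tau'$ for some transposition $\tau'$. Then $[s\circ\tau]=[s\circ\tau'\circ\tau]=[s]$. Thus $\theta_X=\mathrm{id}$, and the formula $\lambda_X=F\eta_X\circ a_X$ gives $\lambda_X=\lambda'_X$.

Condition (3) is trivial for the identity, so $\lambda'$ lifts. Compositionality fails by C1. On the discrete space $S$, the elements $[\mathrm{id}_S]$ and $\theta[\mathrm{id}_S]=[\tau]$ are distinct, so they have distance $1$ by Lemma P.2. Hence (3) fails and $\lambda$ does not lift.

*Item 2.* Let $HX=X^3$, let $\theta$ exchange the first two coordinates, and put
$$ev_H(r_1,r_2,r_3)=\min\big(1,\tfrac12\max(r_1,r_2)+r_3\big).$$
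This is a truncated monotone norm, hence well-behaved. On a discrete space, either the third coordinates of $s,s'$ differ and the right side of (3) is $1$, or they agree and the left side is at most $1/2$. So $\lambda^\theta$ is nonexpansive on all discrete spaces.

Finally, take a matching space with $d(x,y)=1$ and $d(z,z')=1/2$. For $s=(x,y,z)$ and $s'=(x,y,z')$ we have $d^H(s,s')=1/2$ and $d^H(s,\theta s')=1$. The two terms used to prove necessity of (3) therefore have distance at most $1/2$, and their images have distance $1$. By Theorem 12.4, the first distance is exactly $1/2$. ∎
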